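\documentclass[12pt]{amsart}

\usepackage{amssymb,enumerate}

\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\newtheorem{rk}[teo]{Remark}
\newtheorem{ex}[teo]{Example}

\def\<{\langle}
\def\>{\rangle}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\E{{\mathcal E}}
\def\Z{{\mathcal Z}}
\def\PP{{\mathcal P}}
\def\pp{{\mathfrak p}}
\def\cc{{\mathfrak c}}
\newcommand{\TP}{$\operatorname{(T_1P)}$}

\begin{document}
\title{Self-dual Hilbert modules over arbitrary $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pavlov and Troitsky characterized the separable unital $C^*$-algebras
over which all countably generated self-dual Hilbert modules are
finitely generated projective. We remove both hypotheses on the
algebra and classify these modules: over any $C^*$-algebra they are
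direct sums of a finitely generated projective module and a module
over a finite-dimensional ideal.

Countable generation cannot be dropped for any non-zero unital
algebra: we prove that every Hilbert module over a unital
$C^*$-algebra embeds in a self-dual module over the same algebra.

For a separable unital infinite-dimensional algebra the classification
first fails at $\aleph_1$ generators if some matrix algebra over it
contains a non-zero properly infinite projection. Otherwise it first
fails between the pseudo-intersection number and the continuum.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A Hilbert module $\M$ over a $C^*$-algebra $A$ is \emph{self-dual} if
every \emph{functional} on it, i.e.\ every bounded module map
$\M\to A$, has the form $x\mapsto\<y,x\>$ with $y\in\M$. Such modules
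have been studied in two directions. One of them is the construction
of self-dual extensions. Paschke \cite{Paschke} showed that over a
$W^*$-algebra the inner product of any Hilbert module extends to the
module of all functionals and makes it self-dual. For a general $A$
this gives a self-dual extension only after the coefficients are
enlarged to $A^{**}$. Frank \cite{FrankMN}, building on work of Hamana
and Lin, proved that Paschke's extension exists for all Hilbert
$A$-modules exactly when $A$ is monotone complete.

The other direction is to show that self-dual modules with few
generators are rare. Frank proved that $l_2(A)$ is self-dual only for
finite-dimensional $A$ \cite{FrankZAA}. He also classified the
countably generated self-dual modules over $W^*$-algebras
\cite{FrankZAA} and over monotone complete algebras
\cite[Theorem 6.1]{FrankMN}. Troitsky \cite{TroPAMS} and Pavlov and
Troitsky \cite{PT} introduced the following two properties for unital
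algebras. We use them for all $C^*$-algebras, calling a Hilbert module
\emph{finitely generated projective} if it is isomorphic to $pA^n$ for
a projection $p\in M_n(A)$.

\begin{dfn}[\cite{TroPAMS,PT}]
A $C^*$-algebra $A$ is MI (\emph{module-infinite}) if all countably
generated self-dual Hilbert $A$-modules are finitely generated
projective. It has property \TP{} if some finite-dimensional
irreducible representation is an isolated point of $\widehat A$.
\end{dfn}

The second property is an analogue of Kazhdan's property (T). The main
theorem of \cite{PT} says that a \emph{separable unital} $C^*$-algebra
is MI if and only if it is not \TP; its commutative case goes back to
\cite{TroPAMS}. Separability enters the proof through the density of
the separated points in the primitive ideal space.

Thus there are three restrictions to examine: the algebra is
separable, it is unital, and the modules are countably generated. We
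show that the first two are unnecessary, and we find out how far the
third can be relaxed. The modules that occur in Frank's classification
are the following.

\begin{dfn}
A Hilbert $A$-module is \emph{elementary} if it is an orthogonal sum
$\PP\oplus\N$, where $\PP$ is finitely generated projective and
$\<\N,\N\>$ lies in a finite-dimensional ideal of $A$. We write
$\kappa(A)$ for the least cardinality of a generating set of a
non-elementary self-dual Hilbert $A$-module, if there is such a
module.
\end{dfn}

Let $\cc=2^{\aleph_0}$ and let $\pp$ be the pseudo-intersection number
(see Section~\ref{sec:prelim}). One has $\aleph_1\le\pp\le\cc$, and
Martin's axiom implies $\pp=\cc$.

\medskip\noindent
{\bf Main Theorem.}\ {\itshape Let $A$ be any $C^*$-algebra.
\begin{enumerate}[\rm (i)]
\item Let $\M$ be a countably generated Hilbert $A$-module or, more
generally, a closed submodule of $l_2(\Lambda,A)$ for some set
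$\Lambda$. Then $\M$ is self-dual if and only if it is elementary.
Consequently, $A$ is {\rm MI} if and only if it is not \TP.
\item If $A$ is unital, then every Hilbert $A$-module is a closed
submodule of a self-dual Hilbert $A$-module. If, in addition, $A$ is
non-zero, there are self-dual modules which are not finitely generated
projective, and if $A$ is infinite-dimensional, there are
non-elementary ones.
\item Let $A$ be separable, unital and infinite-dimensional. If some
$M_n(A)$ contains a non-zero properly infinite projection, then
$\kappa(A)=\aleph_1$. Otherwise $\pp\le\kappa(A)\le\cc$.
\end{enumerate}}

\medskip
The theorem is proved in ZFC. Under Martin's axiom, part (iii) gives
the exact value of $\kappa(A)$ for every algebra it covers, so the
upper bound $\cc$ cannot be lowered in ZFC for any algebra of the
second kind. We do not compute $\kappa(A)$ for these algebras when
$\pp<\cc$; Example~\ref{ex:compact} shows that it can then be smaller
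than $\cc$. Part (ii) is false without a unit (Example~\ref{ex:c0}),
but Theorem~\ref{teo:embed} gives a version of it for all
$C^*$-algebras.

\begin{rk}
The abstract of \cite{PT} describes MI without mentioning countable
generation. By (ii), no non-zero unital algebra has the property in
that literal form, so the restriction made in the body of \cite{PT} is
essential.
\end{rk}

\begin{rk}
A module with a standard frame \cite{FrankLarson}, of any cardinality,
embeds in some $l_2(\Lambda,A)$. Hence a non-elementary self-dual
module has no standard frame. Modules without frames, with no claim of
self-duality, were constructed by Li \cite{Li} in the commutative case
and by Asadi and Hassanpour-Yakhdani \cite{AH} over all algebras other
than algebras of compact operators.
\end{rk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries and notation}\label{sec:prelim}
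%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our reference for Hilbert modules is \cite{Lance}. Modules are right
modules, embeddings preserve inner products, and ideals are closed and
two-sided. A set \emph{generates} $\M$ if it lies in no proper closed
submodule. By Kasparov's stabilization theorem
\cite[Theorem 6.2]{Lance}, each countably generated module embeds in
$l_2(A)$.

We identify a \emph{tuple} $x=(x_1,\dots,x_n)$ of elements of $\M$
with the adjointable map $A^n\to\M$, $(a_i)\mapsto\sum x_ia_i$. Thus
$x^*y=(\<x_i,y\>)_i$ for $y\in\M$, and $x^*x=(\<x_i,x_j\>)\in M_n(A)$.

\begin{prop}[\cite{Paschke}, Theorem 2.8 and Remark 2.9]\label{prop:Paschke}
A bounded module map $S$ between Hilbert $A$-modules satisfies
$\<Sx,Sx\>\le\|S\|^2\<x,x\>$.
\end{prop}

Applying this to the elements $\sum x_ia_i$, we get
$(Sx)^*(Sx)\le\|S\|^2x^*x$ for all tuples $x$. If $\|Sy\|\ge c\|y\|$
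for all $y$, where $c>0$, then the same inequality for the inverse of
$S$ on its range gives
\begin{equation}\label{eq:below}
(Sx)^*(Sx)\ge c^2x^*x .
\end{equation}

\begin{lem}\label{lem:fgp}
If $m^*$ is bounded below on $\M$ for some tuple $m$ in $\M$, then
$\M$ is finitely generated projective.
\end{lem}

\begin{proof}
By \eqref{eq:below} the operator $mm^*$ is invertible. The tuple
$v=(mm^*)^{-1/2}m$ satisfies $vv^*=1$. So $p=v^*v\in M_n(A)$ is a
projection, and $v^*$ is an isomorphism of $\M$ onto $pA^n$.
\end{proof}

Let $\Z$ be the set of units of the finite-dimensional ideals of $A$,
including $0$. It is an upward directed set of central projections.
For $z\in\Z$ we have $\M=\M(1-z)\oplus\M z$. A module $\M$ is
elementary if and only if $\M(1-z)$ is finitely generated projective
for some $z\in\Z$. The next two facts are well known.

\begin{lem}\label{lem:elem}
Elementary modules are self-dual.
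\end{lem}

\begin{proof}
A functional $\varphi$ on $pA^n$ is represented by
$\sum p_i\varphi(p_i)^*$, where $p_i$ are the columns of $p$. Now let
$\N=\N z$ with $z\in\Z$, and let $\tau$ be a faithful state of $zA$.
The scalar product $\tau(\<\cdot,\cdot\>)$ gives an equivalent norm on
$\N$. A functional $\varphi$ on $\N$ takes values in $zA$, and by the
Riesz theorem there is $y\in\N$ with $\tau(\varphi(x)-\<y,x\>)=0$ for
all $x$. Replacing $x$ by $xa$, $a\in A$, we get
$\varphi(x)=\<y,x\>$.
\end{proof}

\begin{lem}\label{lem:T1P}
The algebra $A$ has property \TP{} if and only if $\Z\ne\{0\}$.
\end{lem}

\begin{proof}
Open subsets of $\widehat A$ are the spectra of ideals. A non-zero
finite-dimensional ideal contains an ideal isomorphic to some
$M_n(\mathbb C)$, whose spectrum is an isolated point of dimension
$n$. Conversely, if $\{\pi\}$ is the spectrum of an ideal $J$, then
$\pi$ is faithful on $J$. So $J$ is finite-dimensional if $\pi$ is.
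\end{proof}

For positive matrices $a,b$ over $A$ one writes $a\precsim b$ if $a$
is a limit of elements $r^*br$, where $r$ is a rectangular matrix over
$A$. We use the following properties \cite[Section 2]{KR}. The
relation is transitive, it is closed in $a$, and it follows from
$a\le b$. If $a\precsim b$ and $\varepsilon>0$, then
$(a-\varepsilon)_+=r^*br$ for some $r$. For projections the relation
is Murray--von Neumann subequivalence. A projection $q$ is
\emph{properly infinite} if $q\oplus q\precsim q$.

Finally, $\pp$ is the least size of a family of subsets of $\mathbb N$
such that all its finite intersections are infinite, but no infinite
set is contained, up to finitely many points, in each member. We also
need the inequality $\pp\le\mathfrak b$: any family of fewer than
$\pp$ functions $\mathbb N\to\mathbb N$ is eventually dominated by a
single function. See \cite{Blass} for these cardinals.

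%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A property of sequences of ideals}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The results of this section replace the use of separated points in
\cite{PT}.

\begin{lem}\label{lem:split}
Let $E$ be an infinite-dimensional ideal of a $C^*$-algebra $D$. Let
$f_1,f_2,g_1,g_2\in D$ be positive contractions with $g_if_i=f_i$ and
$g_1g_2=0$. Then at least one of the algebras
$E_i=\{x\in E: f_ix=xf_i=0\}$, $i=1,2$, is infinite-dimensional.
\end{lem}

\begin{proof}
Assume that both are finite-dimensional, and let $p_i$ be the unit of
$E_i$. Then $p_iEp_i=E_i$, so $p_i$ is a finite sum of projections $e$
with $eEe=\mathbb Ce$. For two such projections $\dim eEe'\le1$. Hence
the four spaces $p_iEp_j$ are finite-dimensional.

For $x\in E$ the element $y=(1-g_i)x(1-g_j)$ satisfies $yy^*\in E_i$
and $y^*y\in E_j$, so $y\in p_iEp_j$. Put $c=(1-g_1)+(1-g_2)$. Then
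$cEc$ is finite-dimensional. But $c\ge1$ is invertible in the
unitization of $D$, so $cEc=E$, a contradiction.
\end{proof}

\begin{lem}\label{lem:orth}
Let $J_1,J_2,\dots$ be infinite-dimensional ideals of $A$. Then there
are an infinite set $K\subset\mathbb N$ and pairwise orthogonal
non-zero positive elements $a_k\in J_k$, $k\in K$.
\end{lem}

\begin{proof}
Suppose that a $C^*$-subalgebra $D\subset A$ and an infinite set
$S\subset\mathbb N$ are such that $D\cap J_j$ is infinite-dimensional
for all $j\in S$. At the first step, $D=A$ and $S=\mathbb N$. Let
$k=\min S$. Being infinite-dimensional, $D\cap J_k$ contains a
positive element with infinite spectrum
\cite[Exercise 4.6.14]{KadRing}. Functional calculus gives non-zero
$f_1,f_2,g_1,g_2\in D\cap J_k$ as in Lemma~\ref{lem:split}. Put
$D_i=\{x\in D:f_ix=xf_i=0\}$. Applying that lemma to each ideal
$D\cap J_j$, $j\in S$, we find $i\in\{1,2\}$ for which the set
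$$
S'=\{j\in S:\ j>k,\ \dim(D_i\cap J_j)=\infty\}
$$
is infinite. Put $a_k=f_i$ and repeat the step with $D_i$ and $S'$.
All elements chosen later lie in $D_i$, so they are orthogonal to
$a_k$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A description of self-dual submodules of $l_2(\Lambda,A)$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $x\in\M$ of norm $1$, let $J(x)$ be the non-zero ideal of $A$
generated by $(\<x,x\>-1/4)_+$. The functional in the next proof is of
the kind used in \cite{TroPAMS}, and in \cite{PT} in connection with
the property DINC.

\begin{teo}\label{teo:obstr}
Let $G$ generate a Hilbert $A$-module $\M$, and let $x_k\in\M$ be
elements of norm $1$ such that
\begin{enumerate}[\rm (a)]
\item $\sum_k\|\<x_k,w\>\|<\infty$ for each $w\in G$;
\item if $J(x_j)$ is finite-dimensional, then $J(x_j)J(x_k)=0$ for all
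sufficiently large $k$.
\end{enumerate}
Then $\M$ is not self-dual.
\end{teo}

\begin{proof}
After passing to a subsequence we can choose pairwise orthogonal
non-zero positive elements $a_k\in J(x_k)$. Indeed, if infinitely many
of the ideals are infinite-dimensional, this is Lemma~\ref{lem:orth}.
Otherwise (b) gives a subsequence of pairwise orthogonal ideals.

The elements $w$ with $\<x_k,w\>\to0$ form a closed submodule, which
is all of $\M$ by (a). Passing to a further subsequence and
renumbering, we may therefore assume that
$\|\<x_j,x_k\>\|\le2^{-j-k}$ for $j\ne k$.

Let $h_k=(\<x_k,x_k\>-1/4)_+$. Since $a_k$ is a non-zero positive
element of the ideal generated by $h_k$, there is $d_k\in A$ such that
$c_k=h_kd_ka_k$ has norm $1$. Put $y_k=x_kc_k$. From
$h_k(\<x_k,x_k\>-1/4)h_k\ge0$ we get
$$
\tfrac14c_k^*c_k\le\<y_k,y_k\>\le c_k^*c_k .
$$
The elements $\<y_k,y_k\>\in a_kAa_k$ are pairwise orthogonal. So the
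sums $s_n=y_1+\dots+y_n$ satisfy
$$
\|s_n\|^2\le1+\sum_{j\ne k}2^{-j-k}\le2 .
$$
Hence the elements $w$ for which $\<s_n,w\>$ converges in norm form a
closed submodule. It contains $G$ by (a). Thus
$\varphi(w)=\lim_n\<s_n,w\>$ is a functional on $\M$, and
$$
\|\varphi(y_k)\|\ge\|\<y_k,y_k\>\|-\sum_{j\ne k}\|\<y_j,y_k\>\|
\ge\tfrac14-2^{-k}.
$$
On the other hand, $\<y,y_k\>=\<y,x_k\>c_k\to0$ for every $y\in\M$. So
no element of $\M$ represents $\varphi$.
\end{proof}

\begin{proof}[Proof of part {\rm (i)} of the Main Theorem]
Elementary modules are self-dual by Lemma~\ref{lem:elem}. Let
$\M\subset l_2(\Lambda,A)$ be self-dual. The coordinate functionals
are represented by elements $f_i\in\M$, so that $x(i)=\<f_i,x\>$ for
$x\in\M$, $i\in\Lambda$. For a finite set $F\subset\Lambda$ and
$x,y\in\M$ we have
$$
\Bigl\langle x-\sum_{i\in F}f_i\,x(i),\,y\Bigr\rangle
=\sum_{i\notin F}x(i)^*y(i).
$$
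Hence
$\|x-\sum_{i\in F}f_i\,x(i)\|^2\le\|\sum_{i\notin F}x(i)^*x(i)\|$, and
the $f_i$ generate $\M$.

Assume that $\M$ is not elementary. We choose elements $x_k\in\M$ of
norm $1$ by induction. Each $x_j$ has countable support in $\Lambda$;
once $x_j$ is chosen, we write its support as an increasing union of
finite sets $F_{j,1}\subset F_{j,2}\subset\cdots$. At step $k$, let
$z_k\in\Z$ be the unit of the sum of those ideals $J(x_j)$, $j<k$,
which are finite-dimensional. The module $\M(1-z_k)$ is not finitely
generated projective. By Lemma~\ref{lem:fgp}, applied to a tuple of
elements $f_i(1-z_k)$, it contains $x_k$ of norm $1$ with
$$
\|\<f_i,x_k\>\|\le2^{-k}\qquad\text{for all }
i\in F_{1,k}\cup\dots\cup F_{k-1,k}.
$$
If $i$ lies in the support of some $x_j$, this estimate holds for all
large $k$. For any other $i$ we have $\<f_i,x_k\>=0$ for all $k$. This
gives condition (a) of Theorem~\ref{teo:obstr}. Condition (b) holds
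because $J(x_k)\subset(1-z_k)A$. So $\M$ is not self-dual, a
contradiction.

If $A$ is not \TP, then $\Z=\{0\}$ by Lemma~\ref{lem:T1P}, and all
elementary modules are finitely generated projective. Thus $A$ is MI.
If $A$ is \TP, take $0\ne z\in\Z$. The module $l_2(zA)$ is countably
generated and self-dual. It is not finitely generated, since its
finitely generated submodules are finite-dimensional. Thus $A$ is not
MI.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Embeddings into self-dual modules}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $A$ act faithfully and non-degenerately on a Hilbert space $H$. We
use the familiar realization of Hilbert modules by operators (see
e.g.\ \cite{Skeide}). If $L$ is a Hilbert space, then a norm closed
subspace $\N\subset B(H,L)$ with $\N A\subset\N$ and $\N^*\N\subset A$
is a Hilbert $A$-module with $\<x,y\>=x^*y$. Every Hilbert $A$-module
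$\M$ has this form: take $L=\M\otimes_AH$ and let $x\xi=x\otimes\xi$.

\begin{lem}\label{lem:operator}
Every functional $\varphi$ on $\N\subset B(H,L)$ has the form
$\varphi(x)=T^*x$ with $T\in B(H,L)$.
\end{lem}

\begin{proof}
By the form of Proposition~\ref{prop:Paschke} for tuples,
$$
\Bigl\|\sum\varphi(x_i)\xi_i\Bigr\|\le\|\varphi\|\,
\Bigl\|\sum x_i\xi_i\Bigr\|,\qquad x_i\in\N,\ \xi_i\in H.
$$
So $x\xi\mapsto\varphi(x)\xi$ extends to a bounded operator $L\to H$,
and we let $T$ be its adjoint.
\end{proof}

We shall go through all possible operators $T$ by transfinite
recursion. Each of them will either be put into the module or be
prevented from defining a functional on it.

\begin{teo}\label{teo:embed}
Let $\M$ be a Hilbert module over any $C^*$-algebra $A\subset B(H)$.
Let $\lambda\ge\dim H$ and $\mu\ge\dim(\M\otimes_AH)$ be infinite
cardinals with $\mu^\lambda=\mu$. Then $\M$ embeds in a Hilbert
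$A$-module $\N$ of cardinality at most $\mu$ such that every bounded
module map from $\N$ to a Hilbert $A$-module is adjointable. If $A$ is
unital, then $\N$ is self-dual.
\end{teo}

Suitable cardinals always exist, since
$(\nu^\lambda)^\lambda=\nu^\lambda$ for every $\nu$.

\begin{proof}
Put $L=(\M\otimes_AH)\oplus l_2(\mu)$ and regard $\M$ as a subspace of
$B(H,L)$. We have $\lambda<2^\lambda\le\mu$ and
$|L|\le\mu^{\aleph_0}=\mu$. An operator is determined by its values on
an orthonormal basis, so $|B(H,L)|\le\mu^\lambda=\mu$. Hence we can
enumerate the set
$$
\mathcal T=\{T\in B(H,L):\ T^*T\le h\text{ for some }h\in A_+\}
$$
as $(T_\alpha)_{\alpha<\mu}$, allowing repetitions.

We construct operators $y_\alpha\in B(H,L)$, $\alpha<\mu$, so that the
sets $X_\alpha=\M\cup\{y_\beta:\beta<\alpha\}$ satisfy
\begin{equation}\label{eq:gram}
X_\alpha^*X_\alpha\subset A,\qquad\alpha\le\mu .
\end{equation}
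This condition holds for $\alpha=0$ and passes to limit ordinals.
Suppose that $X_\alpha$ has been constructed. If
$T_\alpha^*X_\alpha\not\subset A$, put $y_\alpha=0$. Otherwise choose
$h_\alpha\in A$ with $h_\alpha\ge T_\alpha^*T_\alpha$, subject to the
rule
\begin{equation}\label{eq:rule}
h_\alpha=T_\alpha^*T_\alpha\quad\text{whenever}\quad
T_\alpha^*T_\alpha\in A .
\end{equation}
The ranges of $T_\alpha$ and of all $y_\beta$, $\beta<\alpha$, span a
closed subspace of dimension at most $\max(\lambda,|\alpha|)<\mu$.
Each vector has only countably many non-zero coordinates in
$l_2(\mu)$, so $\mu$ of the standard basis vectors of $l_2(\mu)$ are
orthogonal to this subspace. Hence there is an isometry
$V_\alpha:H\to l_2(\mu)\subset L$ with $V_\alpha^*T_\alpha=0$ and
$V_\alpha^*X_\alpha=0$. Put
$$
y_\alpha=T_\alpha+V_\alpha(h_\alpha-T_\alpha^*T_\alpha)^{1/2}.
$$
Then $y_\alpha^*x=T_\alpha^*x\in A$ for $x\in X_\alpha$, and
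$y_\alpha^*y_\alpha=h_\alpha\in A$. So \eqref{eq:gram} is preserved.

Let $\N$ be the closed linear span of $X_\mu A$. By \eqref{eq:gram} it
is a Hilbert $A$-module, and an approximate unit of $A$ shows that
$X_\mu\subset\N$. We claim that
\begin{equation}\label{eq:closed}
T\in\mathcal T,\quad T^*\N\subset A\qquad\Longrightarrow\qquad T\in\N .
\end{equation}
Indeed, let $T=T_\alpha$. Then $T_\alpha^*X_\alpha\subset A$, so the
second alternative was used at step $\alpha$. Therefore
$$
T^*T=T^*y_\alpha\in T^*\N\subset A .
$$
By \eqref{eq:rule} we have $h_\alpha=T^*T$, and so
$T=y_\alpha\in\N$.

Now let $S:\N\to\E$ be a bounded module map and let $w\in\E$. By
Lemma~\ref{lem:operator}, $\<w,Sx\>=T^*x$ for some $T\in B(H,L)$. For
$a\in A$ we have $Ta\in\mathcal T$ and $(Ta)^*\N\subset A$. So
$Ta\in\N$ by \eqref{eq:closed}, and $\<wa,Sx\>=\<Ta,x\>$. The elements
$w'\in\E$ for which $\<w',S\,\cdot\,\>$ is represented in $\N$ form a
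closed subspace. It contains $\E A$, so it equals $\E$, and $S$ is
adjointable. If $A$ is unital, a functional $\varphi$ on $\N$ is
represented by $\varphi^*(1)$.
\end{proof}

\begin{proof}[Proof of part {\rm (ii)} of the Main Theorem]
The first assertion is contained in Theorem~\ref{teo:embed}. For the
others, apply that theorem with $\lambda=\max(\dim H,\aleph_0)$,
$\mu=2^\lambda$ and $\M=l_2(\mu,A)$. Let $z\in\Z$, $z\ne1$. The
Hilbert space $\N(1-z)\otimes_AH$ contains $l_2(\mu)\otimes(1-z)H$, so
its dimension exceeds $\lambda$. But $pA^n\otimes_AH=pH^n$ has
dimension at most $\lambda$. So $\N(1-z)$ is not finitely generated
projective. This applies to $z=0$ if $A\ne0$, and to all $z\in\Z$ if
$A$ is infinite-dimensional.
\end{proof}

\begin{rk}\label{rk:upper}
The proof gives $\kappa(A)\le2^{\dim H}$ for every unital
infinite-dimensional $A\subset B(H)$. In particular, $\kappa(A)\le\cc$
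if such an algebra is separable.
\end{rk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The number of generators}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Until the closing examples, $A$ is separable and unital.

\begin{teo}\label{teo:chain}
If $M_n(A)$ contains a non-zero properly infinite projection $q$, then
there is a non-elementary self-dual Hilbert $A$-module with $\aleph_1$
generators.
\end{teo}

\begin{proof}
Let $\PP=qA^n$. The projection $q$ dominates an infinite sequence of
pairwise orthogonal projections equivalent to $q$. So the orthogonal
sum of countably many copies of $\PP$ embeds in $\PP$ as a proper
submodule.

We construct a strictly increasing chain of Hilbert modules
$\M_\alpha\cong\PP$, $\alpha<\omega_1$, starting from $\M_0=\PP$.
Given $\M_\beta$ for all $\beta<\alpha$, choose a non-decreasing
sequence $\beta_k$ cofinal in $\{\beta:\beta<\alpha\}$. Being
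self-dual, $\M_{\beta_k}$ is an orthogonal summand of
$\M_{\beta_{k+1}}$. So the completion of
$\bigcup_{\beta<\alpha}\M_\beta$ is a countable orthogonal sum of
modules which embed in $\PP$. It is therefore a proper submodule of a
copy $\M_\alpha$ of $\PP$.

Put $\M=\bigcup_{\alpha<\omega_1}\M_\alpha$. Each countable subset of
$\M$ lies in some $\M_\alpha$. Hence $\M$ is complete and is not
countably generated, while $\aleph_1$ elements generate it. For
$z\in\Z$ the projection $qz$ is properly infinite and lies in a
finite-dimensional algebra, so $qz=0$ and $\M(1-z)=\M$. Thus $\M$ is
not elementary.

Let $\varphi$ be a functional on $\M$. Its restriction to $\M_\alpha$
is represented by some $y_\alpha\in\M_\alpha$. For $\alpha<\beta$ the
element $y_\beta-y_\alpha$ is orthogonal to $\M_\alpha$, whence
$$
\<y_\beta,y_\beta\>=\<y_\alpha,y_\alpha\>+
\<y_\beta-y_\alpha,y_\beta-y_\alpha\>.
$$
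Let $\tau$ be a faithful state of $A$. The real function
$\alpha\mapsto\tau(\<y_\alpha,y_\alpha\>)$ on $\omega_1$ is
non-decreasing, so it is eventually constant. Then $y_\alpha$ is
eventually constant too, and its final value represents $\varphi$.
\end{proof}

For the lower bound in (iii) we need a weak form of the hypothesis of
Lemma~\ref{lem:fgp}.

\begin{dfn}
A Hilbert $A$-module $\M$ has \emph{property} (B) if for each
separable closed submodule $\E\subset\M$ there is a tuple $m$ in $\M$
such that $m^*$ is bounded below on $\E$.
\end{dfn}

\begin{lem}\label{lem:B}
Let $\M$ be self-dual and generated by a set $G$ with $|G|<\pp$. Then
$\M(1-z)$ has property {\rm (B)} for some $z\in\Z$.
\end{lem}

\begin{proof}
Since $A$ is separable, $\Z$ is countable. Choose a cofinal sequence
$z_1\le z_2\le\cdots$ in $\Z$. Assume that for every $n$ property (B)
of $\M(1-z_n)$ fails for some separable submodule $\E_n$.

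Fix $n$, and let $(d_j)$ be a dense sequence in the unit sphere of
$\E_n$ in which each term occurs infinitely often. Since
$\<w,d_j\>=\<w(1-z_n),d_j\>$, our assumption implies that all finite
intersections of the sets
$$
\{j:\ \|\<w,d_j\>\|<1/l\},\qquad w\in G,\ l\in\mathbb N,
$$
are infinite. There are fewer than $\pp$ of these sets. So $(d_j)$ has
a subsequence $(x_{n,k})_k$ with $\lim_k\<w,x_{n,k}\>=0$ for all
$w\in G$.

For $w\in G$ choose $h_w:\mathbb N\to\mathbb N$ such that
$\|\<w,x_{n,k}\>\|\le2^{-n}$ whenever $k\ge h_w(n)$. Let $h$
eventually dominate every $h_w$, and put $x_n=x_{n,h(n)}$. This
sequence satisfies condition (a) of Theorem~\ref{teo:obstr}. It
satisfies (b) because $J(x_n)\subset(1-z_n)A$ and $(z_n)$ is cofinal.
This contradicts self-duality.
\end{proof}

\begin{teo}\label{teo:propinf}
Suppose that a Hilbert $A$-module $\M$ has property {\rm (B)} and is
not finitely generated projective. Then some $M_l(A)$ contains a
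non-zero properly infinite projection.
\end{teo}

\begin{proof}
We shall use the following computation twice. If $a,g\in A_+$,
$c,\eta>0$ and $c^2a\le g$, then $r=(g+\eta)^{-1/2}a^{1/2}$ satisfies
$rr^*\le c^{-2}$ and $r^*(g+\eta)r=a$. Hence
\begin{equation}\label{eq:r}
\|r\|\le1/c,\qquad\|r^*gr-a\|\le\eta/c^2 .
\end{equation}

\emph{Step 1. An ideal $J$.} For a finite set $F\subset\M$ let $Y_F$
be the closure in $A$ of
$$
\{\<x,x\>:\ x\in\M,\ \|\<w,x\>\|\le1\text{ for all }w\in F\},
$$
and let $Y=\bigcap_FY_F$. Since $F$ can be rescaled, $a\in Y$ if and
only if there is a bounded net $(x_\nu)$ in $\M$ with
\begin{equation}\label{eq:net}
\<x_\nu,x_\nu\>\to a,\qquad\<w,x_\nu\>\to0\quad\text{for all }w\in\M .
\end{equation}
The set $Y$ is closed and contains $0$, and $r^*Yr\subset Y$ for
$r\in A$. By \eqref{eq:r}, $0\le a\le g\in Y$ implies $a\in Y$. Also
$Y+Y\subset Y$. Indeed, given $a,a'\in Y$ and $F$, choose $x$ far
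along a net for $a$, and then $x'$ so far along a net for $a'$ that
$\<x,x'\>$ is small as well. Then $\<x+x',x+x'\>$ lies in $Y_F$ and is
as close to $a+a'$ as we wish. These properties show that
$J=\{r\in A:r^*r\in Y\}$ is an ideal with $J_+=Y$.

\emph{Step 2. A non-zero submodule with inner products in $J$.} Since
$A$ is second countable, $Y=\bigcap_kY_{F_k}$ for some sequence of
finite sets $F_k$. These sets generate a separable submodule $\E$. By
(B) there is a tuple $m$ with $\|m^*y\|\ge2\|y\|$ for $y\in\E$. Put
$$
e=mm^*,\qquad\N=\overline{(1-e)_+\M}.
$$
Then $\N\ne0$, since $e\ge1$ is excluded by Lemma~\ref{lem:fgp}. For
$x\in\N$ we have $\<x,(1-e)x\>\ge0$, so $\|m^*x\|\le\|x\|$. Hence for
$x\in\N$ and $y\in\E$
$$
2\|x\|\le\|m^*y\|+2\|x-y\|\le\|x\|+(2+\|m\|)\|x-y\| .
$$
Thus $\|x-y\|\ge c\|x\|$, where $c=(2+\|m\|)^{-1}$.

Fix $x\in\N$, $k\in\mathbb N$ and $\eta>0$. Let $w$ be a tuple listing
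$F_k$, and let $u=ww^*(ww^*+\eta)^{-1}$. Then
$$
\|w^*(1-u)\|\le\sup_{t\ge0}\frac{\eta\sqrt t}{t+\eta}
=\frac{\sqrt\eta}2 .
$$
Since $u\M\subset\E$, the map $1-u$ is bounded below by $c$ on $\N$.
By \eqref{eq:below}, the elements $a=\<x,x\>$ and
$g=\<(1-u)x,(1-u)x\>$ satisfy $c^2a\le g$. With $r$ as in
\eqref{eq:r}, put $x'=(1-u)xr$. Then
$$
\|w^*x'\|\le\frac{\sqrt\eta\,\|x\|}{2c},\qquad
\|\<x',x'\>-\<x,x\>\|\le\frac\eta{c^2}.
$$
Letting $\eta\to0$, we get $\<x,x\>\in Y_{F_k}$. As $k$ is arbitrary,
$\<x,x\>\in Y$. By polarization $\<\N,\N\>\subset J$. In particular,
$J\ne0$.

\emph{Step 3. One element dominates all positive matrices over $J$.}
Let $a$ now be a strictly positive element of $J$. Choose continuous
functions $g_0,g_1:[0,\infty)\to[0,1]$ with $g_0(0)=1$, $g_1g_0=g_0$
and $g_1=0$ on $[1/2,\infty)$. Then $g_1(e)\M\subset\N$. A bounded net
as in \eqref{eq:net} satisfies $ex_\nu\to0$, and therefore
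$x_\nu-g_0(e)x_\nu\to0$. So we can take a net for $a$ inside
$g_0(e)\M$. Choosing entries from this net one after another, we
obtain for all $n,k$ an $n$-tuple $x^{n,k}$ in $g_0(e)\M$ with
$$
\|(x^{n,k})^*x^{n,k}-a\otimes1_n\|<1/k .
$$
The entries of all these tuples generate a separable submodule $\E_1$,
on which $g_1(e)$ acts as the identity. By (B) there is an $l$-tuple
$m_1$ with $\|m_1^*y\|\ge2\|y\|$ for $y\in\E_1$. The tuple
$v=g_1(e)m_1$ satisfies $v^*y=m_1^*y$ for $y\in\E_1$, and its entries
lie in $\N$. So $b=v^*v$ belongs to $M_l(J)$.

Let $f(t)=(t-1)_+/t$, with $f(0)=0$, so that $vf(b)v^*=(vv^*-1)_+$.
For each tuple $x$ in $\E_1$, inequality \eqref{eq:below} gives
$$
3x^*x\le x^*(vv^*-1)x\le(v^*x)^*f(b)(v^*x).
$$
Hence $x^*x\precsim f(b)$. Taking $x=x^{n,k}$ and letting
$k\to\infty$, we get $a\otimes1_n\precsim f(b)$. Since $a\otimes1_n$
is strictly positive in $M_n(J)$, it follows that
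\begin{equation}\label{eq:dom}
a'\precsim f(b)\qquad\text{for all }n\text{ and all }a'\in M_n(J)_+ .
\end{equation}
In particular, $f(b)\ne0$.

\emph{Step 4. The projection.} We finish with the scaling element
construction of Blackadar and Cuntz \cite{BC}; compare also \cite{PR}.
Let $h:[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,1/2]$
and to $1$ on $[1,\infty)$. Write $h(t)=h_0(t)^2(t-1/4)_+$ with
$h_0\ge0$ continuous, and put $d=h(b)$. By \eqref{eq:dom} there is an
$l\times2l$ matrix $r$ with $r^*f(b)r=((b\oplus b)-1/4)_+$. Define
$s_1,s_2\in M_l(J)$ by
$$
(s_1\ \ s_2)=f(b)^{1/2}\,r\,h_0(b\oplus b).
$$
Then $s_i^*s_j=\delta_{ij}d$ and $(1-d)s_i=0$. Therefore
$W=s_1+(1-d)^{1/2}$ satisfies $W^*W=1$ and $W^*s_2=0$. Since
$W-1\in M_l(J)$, the projection $q=1-WW^*$ lies in $M_l(J)$. We have
$qs_2=s_2$, so $f(b)\le d=s_2^*qs_2\precsim q$. Thus $q\ne0$, and
\eqref{eq:dom} gives $q\oplus q\precsim f(b)\precsim q$.
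\end{proof}

\begin{proof}[Proof of part {\rm (iii)} of the Main Theorem]
Part (i) and Remark~\ref{rk:upper} give
$\aleph_1\le\kappa(A)\le\cc$. If some $M_n(A)$ contains a non-zero
properly infinite projection, then $\kappa(A)=\aleph_1$ by
Theorem~\ref{teo:chain}. Suppose there is none, and let $\M$ be a
self-dual module with fewer than $\pp$ generators. By
Lemma~\ref{lem:B}, $\M(1-z)$ has property (B) for some $z\in\Z$. By
Theorem~\ref{teo:propinf} it is finitely generated projective. So $\M$
is elementary, and $\kappa(A)\ge\pp$.
\end{proof}

We close with three examples.

\begin{ex}
The Cuntz algebras have properly infinite units, so
$\kappa(\mathcal O_n)=\aleph_1$. Now let $A$ be $C[0,1]$ or an
infinite-dimensional UHF algebra. Then $\Z=\{0\}$, and a faithful
trace excludes non-zero properly infinite projections in $M_n(A)$.
Consider the statement that every self-dual Hilbert $A$-module with at
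most $\aleph_1$ generators is finitely generated projective. It is
false if $\cc=\aleph_1$, and true under Martin's axiom with
$\cc>\aleph_1$. So it is independent of ZFC.
\end{ex}

\begin{ex}\label{ex:compact}
Let $A=K(H)+\mathbb C1$, where $H$ is separable and
infinite-dimensional. Here $\Z=\{0\}$, and $A$ is an AF algebra, so it
falls under the second case of (iii). Let $(p_i)_{i\in\Lambda}$ be an
infinite family of projections of infinite rank in $B(H)$, maximal
subject to $p_ip_j\in K(H)$ for $i\ne j$. Choose isometries
$v_i\in B(H)$ with $v_iv_i^*=p_i$, and let $\M\subset B(H)$ be the
closed linear span of $K(H)$ and all $v_i$. This is a Hilbert
$A$-module with $|\Lambda|$ generators. The quotient $\M/K(H)$ is a
Hilbert space in which the images of the $v_i$ form an orthonormal
basis. So $\M$ is not finitely generated.

By Lemma~\ref{lem:operator}, a functional on $\M$ is given by some
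$T\in B(H)$ with $v_i^*T\in t_i1+K(H)$, $t_i\in\mathbb C$. Bessel's
inequality in the Calkin algebra gives $\sum|t_i|^2\le\|T\|^2$. So
there is $y\in\M$ such that all $v_i^*(T-y)$ are compact. If $T-y$
were not compact, then $(T-y)(T-y)^*\ge\varepsilon p$ for some
$\varepsilon>0$ and a projection $p$ of infinite rank. All $pp_i$
would then be compact, contrary to maximality. Thus $T\in\M$, the
module $\M$ is self-dual, and $\kappa(A)\le|\Lambda|$.

Wofsey \cite{Wofsey} proved that the existence of such a family with
$|\Lambda|<\cc$ is consistent with ZFC. Hence the equality
$\kappa(A)=\cc$ is independent of ZFC for this algebra.
\end{ex}

\begin{ex}\label{ex:c0}
Let $A=c_0$, with minimal projections $e_k$, and let $\N$ be any
Hilbert $A$-module containing $A$. For $x\in\N$ the element
$\<e_k,x\>$ is a multiple of $e_k$ of norm at most $\|xe_k\|$, and
$\|xe_k\|\to0$. So $\varphi(x)=\sum_k\<e_k,x\>$ is a functional on
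$\N$. It satisfies $\varphi(e_k)=e_k$, whereas $\<y,e_k\>\to0$ for all
$y\in\N$. Thus $A$ embeds in no self-dual Hilbert $A$-module, and the
unit is needed in part (ii) of the Main Theorem.
\end{ex}

\end{document}
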